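# Exceptional modules via extremal weight vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guerreiro's classification of the irreducible restricted modules in which every vector has a non-central Lie algebra stabilizer. The proof covers both her complete classification for the exceptional groups and her reduction for the classical groups. It uses neither Premet's theorem on weights, nor the finiteness of the number of nilpotent orbits, nor any computer calculation or table of modular representations.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group of rank $\ell$ over an algebraically closed field $K$ of characteristic $p>0$. Let $\mathfrak g$ be its Lie algebra and $\mathfrak z$ the centre of $\mathfrak g$. A finite-dimensional $G$-module $V$ is **exceptional** if
$$\mathfrak g_v:=\{x\in\mathfrak g: xv=0\}\not\subseteq\mathfrak z\qquad\text{for every }v\in V .$$
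The prime $p$ is **special** if $p=2$ and $G$ has type $B$, $C$ or $F_4$, or if $p=3$ and $G$ has type $G_2$.

Write $R$ for the root system, $W$ for the Weyl group and $\theta$ for the highest root. We use Bourbaki's numbering and coordinates. By Curtis's theorem, the irreducible restricted $\mathfrak g$-modules are the simple $G$-modules $L(\lambda)$ with $\lambda=\sum a_i\omega_i$ **restricted**, that is, $0\le a_i<p$. The trivial module is exceptional, so we assume $\lambda\neq0$. Weights are taken up to diagram automorphisms, and $B_2$ is listed as $C_2$.

**Theorem.** *Let $\lambda\ne0$ be restricted.*

1. *If $\lambda$ is in List I, then $L(\lambda)$ is exceptional.*
2. *If $p$ is not special and $L(\lambda)$ is exceptional, then $\lambda$ is in List I or List II.*

| Type | List I | List II |
|---|---|---|
| $E_6$ | $\theta,\ \omega_1$ | none |
| $E_7$ | $\theta,\ \omega_7$ | none |
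| $E_8$ | $\theta$ | none |
| $F_4$ | $\theta,\ \omega_4$ | none |
| $G_2$ | $\theta,\ \omega_1$ | none |
| $A_\ell$ | $\theta,\ \omega_1,\ 2\omega_1,\ \omega_2$; $\omega_3$ ($\ell\le7$) | $\omega_3$ ($\ell\ge8$); $\omega_4$ ($7\le\ell\le11$); $\omega_5$ ($\ell=9$); $\omega_1+\omega_2$ ($\ell\ge3$, $p\ne3$); $\omega_1+\omega_{\ell-1}$ ($4\le\ell\le6$) |
| $B_\ell$, $\ell\ge3$ | $\theta,\ \omega_1$; $\omega_\ell$ ($\ell\le6$) | $\omega_3$ ($\ell\ge4$); $\omega_\ell$ ($7\le\ell\le9$); $2\omega_3$ and $\omega_1+\omega_3$ ($\ell=3$) |
| $C_\ell$, $\ell\ge2$ | $\theta,\ \omega_1,\ \omega_2$; $\omega_3$ ($\ell=3$) | $\omega_3$ ($\ell\ge4$); $\omega_4$ ($\ell=4,5$); $\omega_5$ ($\ell=5$); $\omega_1+\omega_2$ ($\ell=2$, $p\ne3$) |
| $D_\ell$, $\ell\ge4$ | $\theta,\ \omega_1$; $\omega_\ell$ ($\ell\le7$) | $\omega_3$ ($\ell\ge5$); $\omega_\ell$ ($8\le\ell\le10$); $\omega_3+\omega_4$ ($\ell=4$) |

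This contains all five classification theorems of Guerreiro's thesis [Gu, Theorems 4.3.1–4.3.5]. List I is her list of exceptional modules. List II is a proper subset of her list of unclassified modules.

### Previous proofs

The characteristic zero analogue is due to Andreev, Vinberg and Elashvili [AVE].

Guerreiro's proof uses:

- the finiteness of the number of nilpotent orbits, quoted in bad characteristic from computer work of Holt and Spaltenstein;
- Premet's theorem on the weights of $L(\lambda)$ [P1];
- the multiplicity tables of Gilkey–Seitz and Burgoyne–Williamson;
- a long analysis of subdominant weights.

Garibaldi and Guralnick [GG1, GG2] gave a different proof of stronger results. They bound $\dim V$ by proving that few conjugates of a non-central element generate $\mathfrak g$, and then use Lübeck's tables of small modules [Lü]. For a few modules [GG1] refers back to [Gu]. The paper [GG2] completes the classification, partly with Magma. In particular it decides the modules in List II, which we do not attempt here.

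### What is new

The contribution is the proof. It has two steps, both based on the extremal weight vectors, whose weights form the orbit $W\lambda$.

- **Some $a_i\ge2$.** With three named exceptions, a generic sum of extremal weight vectors has central stabilizer. The reason is that an interior point of an edge of a polytope lies on no other segment joining two vertices. This replaces the analysis of subdominant weights.
- **All $a_i\le1$.** The extremal weights give a lower bound for the rank of a long root element. The bound is independent of $p$ and monotone in $\lambda$, and it settles all but a few cases.

The exceptional groups are finished in §4 and the classical groups in §5.

Several ingredients have earlier sources. Lemma 1 is Guerreiro's inequality, with a shorter proof. Its dimension count goes back to Andreev and Popov [AP], and its degeneration step is Premet's [P2, Lemma 2.3]. Counting along root strings is standard; see [GL]. Our test vectors generalize the Fermat polynomial used in [Gu] for symmetric powers. The cubic in §5.4 is also from [Gu].

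### Notation

Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, and Chevalley root vectors $e_\beta$. Put $\langle\mu,\beta\rangle=2(\mu,\beta)/(\beta,\beta)$. "Generic" means "in a non-empty Zariski open set".

### Proof of part 1

The module $\mathfrak g$ is exceptional, because $\mathfrak g_x$ contains $x$, and equals $\mathfrak g$ when $x$ is central. Subquotients of exceptional modules are exceptional, so $L(\theta)$ is exceptional. In the natural module of $A_1$, every vector is killed by a non-zero nilpotent matrix.

Next, $\dim\mathfrak z$ is the corank of the Cartan matrix modulo $p$. It is at most $2$, and at most $1$ in type $A$. For every remaining weight in List I, the familiar characteristic zero dimension is less than $\dim\mathfrak g-\dim\mathfrak z$. Hence
$$\dim\mathfrak g_v\ge\dim\mathfrak g-\dim L(\lambda)>\dim\mathfrak z. \qquad\square$$

**From now on $p$ is not special.**

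## 2. The rank of a long root element

**Lemma 1.** *If a $G$-module $V$ is exceptional, then $e_\theta$ has rank at most $|R|$ on $V$.*

*Proof.* Let $X$ be the set of non-central elements of $\mathfrak g$ that are nilpotent or toral ($x^{[p]}=x$).

Nilpotent elements are conjugate into the nilradical $\mathfrak n$ of a Borel subalgebra [Bo, 14.25]. So they form a set of dimension at most $\dim G/B+\dim\mathfrak n=|R|$. Toral elements are conjugate into $\mathfrak t$ [Bo, 11.8], which contains finitely many of them, each fixed by $T$. Thus $\dim X\le|R|$.

A finite-dimensional restricted Lie algebra over $K$ is spanned by its nilpotent and toral elements [SF, Ch. 2, Theorem 3.6]. So every $\mathfrak g_v$ meets $X$, and
$$\{(x,v)\in X\times V: xv=0\}$$
projects onto $V$. Its fibre over $x$ has dimension $\dim V-\operatorname{rank}x$. Hence some $x\in X$ has rank at most $|R|$.

The span $I$ of the conjugates of $x$ is a $G$-stable ideal. An ideal contained in $\mathfrak t$ is central, so $I$ contains a root vector $e_\beta$. If $\beta$ is short, some root $\beta+\gamma$ is long, and $[e_\gamma,e_\beta]$ is $\pm2e_{\beta+\gamma}$, or $\pm3e_{\beta+\gamma}$ in type $G_2$. This is non-zero. So $I$ contains a long root vector, and hence $e_\theta$.

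Therefore some conjugate $y$ of $x$ has a non-zero $e_\theta$-coordinate. Let $\tau$ be a cocharacter that is positive on the simple roots, and let $m$ be its value on $\theta$. At $t=0$, the polynomial curve $t^m\operatorname{Ad}(\tau(t^{-1}))y$ is a non-zero multiple of $e_\theta$. Having rank at most $|R|$ is a closed condition. ∎

It follows that $[e_\theta,e_{-\theta}]$ has rank at most $2|R|$. This is Guerreiro's necessary condition $r_p(V)\le|R|$, since her $r_p(V)$ is half this rank.

From now on $V=L(\lambda)$ with $\lambda\neq0$ restricted. We exclude $\omega_1$ in type $G_2$, which is in List I. For each $\mu\in W\lambda$, let $v_\mu$ span the weight space $V_\mu$.

**Lemma 2.** *For $\mu\in W\lambda$ and $\beta\in R$, we have $e_\beta v_\mu\ne0$ if and only if $\langle\mu,\beta\rangle<0$.*

*Proof.* We may take $\mu=\lambda$. If $\langle\lambda,\beta\rangle\ge0$, then $\lambda+\beta$ is longer than $\lambda$, so it is not a weight.

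Otherwise $\beta=-\gamma$ with $\gamma$ positive and $\langle\lambda,\gamma\rangle>0$. We use induction on the height of $\gamma$. Since
$$e_\gamma e_{-\gamma}v_\lambda=\langle\lambda,\gamma\rangle v_\lambda,$$
we are done if $p\nmid\langle\lambda,\gamma\rangle$. This covers simple $\gamma$.

If $\gamma$ is not simple, write it as a sum $\gamma'+\gamma''$ of positive roots with $\langle\lambda,\gamma'\rangle>0$. Then $e_{\gamma''}e_{-\gamma}v_\lambda$ is a structure constant times the non-zero vector $e_{-\gamma'}v_\lambda$. Since $p$ is not special, this constant can vanish only for $G_2$, $p=2$ and $\gamma=2\alpha_1+\alpha_2$. In that case $a_2=1$, so $\langle\lambda,\gamma\rangle=2a_1+3a_2$ is odd. ∎

For a weight $\nu$, let $n_k(\nu)$ be the number of $\mu\in W\nu$ with $\langle\mu,\theta\rangle=k$. Since $W$ is transitive on the set $R_{\rm long}$ of long roots, double counting gives
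$$n_k(\nu)=\frac{|W\nu|}{|R_{\rm long}|}\,\#\{\beta\in R_{\rm long}:\langle\nu,\beta\rangle=k\}.\tag{1}$$
Define
$$\sigma(\lambda)=\sum_{\beta\in R^+_{\rm long}}\min(\langle\lambda,\beta\rangle,2),\qquad
N(\lambda)=\frac{|W\lambda|\,\sigma(\lambda)}{|R_{\rm long}|}=n_1(\lambda)+2\sum_{k\ge2}n_k(\lambda).$$

**Lemma 3.** *The rank of $e_\theta$ on $V$ is at least each of*

$$\text{(a)}\quad N(\lambda),\qquad\qquad\text{(b)}\quad 2n_2(\lambda)+\sum_{\nu\ \mathrm{dominant}}n_1(\nu)\dim V_\nu .$$

*Proof.* The rank of $e_\theta$ is the sum of its ranks on the weight spaces. Let $\mu\in W\lambda$ with $k=\langle\mu,\theta\rangle\ge1$. By Lemma 2, $e_\theta$ is non-zero on $V_{\mu-k\theta}$. By Lemma 2 for $V^*$, it is non-zero on $V_{\mu-\theta}$. These two spaces are different if $k\ge2$, and different such $\mu$ lie on different lines $\mu+\mathbb R\theta$. This proves (a).

Let $V[j]$ be the sum of the $V_\nu$ with $\langle\nu,\theta\rangle=j$. We have just seen that $e_\theta$ has rank at least $2n_2(\lambda)$ on $V[-2]\oplus V[0]$. Since $[e_\theta,e_{-\theta}]$ is the identity on $V[1]$,
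$$V[1]\subseteq e_\theta V[-1]+e_{-\theta}V[3].$$
The reflection $s_\theta$ carries $e_{-\theta}V[3]$ to $e_\theta V[-3]$. So $e_\theta$ has rank at least $\dim V[1]$ on $V[-1]\oplus V[-3]$. This proves (b). ∎

Call $\lambda$ **large** if $N(\lambda)>|R|$. By Lemmas 1 and 3, *$L(\lambda)$ is not exceptional if $\lambda$ is large.* Adding a dominant weight to $\lambda$ decreases neither $|W\lambda|$ nor $\sigma(\lambda)$. Hence *a large weight plus a dominant weight is large.*

## 3. Sums of extremal weight vectors

Let $E$ be the span of the $v_\mu$, $\mu\in W\lambda$. Let $\pi$ be the projection of $V$ with kernel $E$ onto the sum of the other weight spaces. If $\langle\mu,\beta\rangle=-1$, then $\mu+\beta=s_\beta\mu$ is extremal. So Lemma 2 gives:

> $(*)$ $\pi(e_\beta v_\mu)\ne0$ if and only if $\langle\mu,\beta\rangle\le-2$. In that case its weight $\mu+\beta$ is an interior point of the segment $[\mu,s_\beta\mu]$.

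Call a set $\Phi\subseteq R$ **free** if the vectors $\pi(e_\beta v)$, $\beta\in\Phi$, are linearly independent for some $v\in E$. They are then independent for generic $v\in E$.

**Lemma 4.**

(a) *If $R$ is free, then $V$ is not exceptional.*

(b) *Let $S\subseteq W\lambda$ and $\Phi\subseteq R$. Suppose that no difference of two distinct elements of $S$ is a difference of two elements of $\Phi$. Suppose also that each $\beta\in\Phi$ has $\langle\mu,\beta\rangle\le-2$ for some $\mu\in S$. Then $\Phi$ is free, with $v=\sum_{\mu\in S}v_\mu$.*

*Proof.* (a) Take $v\in E$ generic, and let $x=h+\sum x_\beta e_\beta$ kill $v$, with $h\in\mathfrak t$. Applying $\pi$ gives $x=h$. So every $\mu\in W\lambda$ vanishes on $h$.

Choose $i$ with $a_i\ne0$. Since $\lambda-s_i\lambda=a_i\alpha_i$, all roots in $W\alpha_i$ vanish on $h$. As $p$ is not special, they generate a sublattice of index prime to $p$ in the root lattice. So $h$ is central.

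(b) The weights $\mu+\beta$ with $\mu\in S$ and $\beta\in\Phi$ are pairwise distinct. So the vectors $\pi(e_\beta v)$ are non-zero and involve disjoint sets of weights. ∎

In the next lemma, $\Psi$ is an irreducible root system that is either $R$ or the set of all roots of one length in $R$. We order it by $\Psi\cap R^+$, so that $\lambda$ is dominant for $\Psi$. Call $(\Psi,\lambda)$ **degenerate** if $\Psi$ has type $A$ and $\lambda$ is twice its first or last fundamental weight.

**Lemma 5 (edges).** *Suppose that $(\Psi,\lambda)$ is not degenerate, and that $a=\langle\lambda,\alpha\rangle\ge2$ for a simple root $\alpha$ of $\Psi$. Let $v$ be a generic combination of the $v_\mu$ with $\mu\in W(\Psi)\lambda$. Then every relation*
$$\sum_{\beta\in\Psi}x_\beta\,\pi(e_\beta v)=0$$
*has $x_\beta=0$ for all $\beta\in W(\Psi)\alpha$.*

*Proof.* By symmetry it suffices to show $x_{-\alpha}=0$.

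The segment $[\lambda,s_\alpha\lambda]$ is an edge of the polytope with vertex set $W(\Psi)\lambda$. Indeed, a linear function that is zero on $\alpha$ and positive on the other simple roots attains its maximum exactly there. The interior point $\lambda-\alpha$ of this edge lies on no other segment joining two vertices. By $(*)$, only the two endpoints of the edge can contribute to the relation in weight $\lambda-\alpha$.

If $a\ge3$, the only contribution is a non-zero multiple of $x_{-\alpha}e_{-\alpha}v_\lambda$. So $x_{-\alpha}=0$.

Let $a=2$, and suppose that some $\gamma\in\Psi$ is orthogonal to $\alpha$ but not to $\lambda$. Then $s_\gamma$ carries our edge to a disjoint parallel edge. The two midpoints give equations
$$c_1x_{-\alpha}u_1+c_2x_\alpha u_2=0,\qquad c_3x_{-\alpha}u_3+c_4x_\alpha u_4=0.$$
Here the $u_j$ are fixed non-zero vectors, and the $c_j$ are the coefficients of $v$ at the four endpoints. These equations force $x_{\pm\alpha}=0$ when $(c_j)=(1,0,0,1)$, and hence for generic $(c_j)$.

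If $\Psi$ is not of type $A$, the roots orthogonal to $\alpha$ span $\alpha^\perp$. The dominant weight $\lambda$ is not a multiple of $\alpha$, so such a $\gamma$ exists.

Suppose finally that $\Psi=A_{n-1}$ and no such $\gamma$ exists. Then, up to the diagram automorphism, $\lambda=(b+2,b,0,\dots,0)$. Non-degeneracy gives $b\ge1$ and $n\ge3$. Let $S$ consist of the $n$ cyclic shifts of $\lambda$. Their squared distances are at least $(b+2)^2+4+b^2\ge14$, whereas differences of roots have squared length at most $8$. The shift with $b+2$ in position $j$ pairs to at most $-2$ with every root $\varepsilon_i-\varepsilon_j$. So Lemma 4(b) applies with $\Phi=\Psi$. ∎

**Proposition 6.** *If some $a_i\ge2$, then $V$ is not exceptional, except possibly for $2\omega_1$ in type $A$, $2\omega_1$ in type $C$, and $2\omega_3$ in type $B_3$.*

All three exceptions are in List I or List II.

*Proof.* We show that $R$ is free. Apply Lemma 5 with $\Psi=R$ and $\alpha=\alpha_i$. If there is one root length, we are done. Otherwise it remains to show that the set $\Phi$ of roots of the other length is free.

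*Case 1: type $B_\ell$ or $C_\ell$ with $i<\ell$.* Since $B_2=C_2$, this covers both nodes when $\ell=2$. Here $\Phi=\{\pm d\varepsilon_j\}$, with $d=1$ in type $B$ and $d=2$ in type $C$. The coordinates of $\lambda$ satisfy $\lambda_1\ge\dots\ge\lambda_\ell\ge0$ and $\lambda_1\ge2$.

The element
$$w:(t_1,\dots,t_\ell)\mapsto(-t_\ell,t_1,\dots,t_{\ell-1})$$
of $W$ has order $2\ell$ and is transitive on $\Phi$. In the norm $\|t\|=\sum|t_j|$, a telescoping sum gives
$$\|\lambda-w^k\lambda\|=2(\lambda_1+\dots+\lambda_k)\qquad(1\le k\le\ell).$$
Differences of elements of $\Phi$ have norm at most $2d$. If $\lambda_1>d$, then Lemma 4(b) applies with $S=\langle w\rangle\lambda$. Otherwise $\lambda_1=d=2$, so $\lambda=2(\varepsilon_1+\dots+\varepsilon_i)$ in type $C$, with $i\ge2$ by assumption. Then Lemma 4(b) applies with $S=\langle w^2\rangle\lambda$.

*Case 2: all other cases.* Now $\Phi$ is irreducible, of type $D_\ell$ ($\ell\ge3$), $D_4$ or $A_2$. Some simple root $\alpha$ of $\Phi$ involves $\alpha_i$, so $\langle\lambda,\alpha\rangle\ge a_i\ge2$. Lemma 5 with $\Psi=\Phi$ finishes the proof unless $(\Phi,\lambda)$ is degenerate.

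There are four cases in which $\Phi$ has type $A$. The coefficients of $\lambda$ on the fundamental weights of $\Phi$ are then as follows.

| $G_2$, $i=1$ | $G_2$, $i=2$ | $B_3$, $i=3$ | $C_3$, $i=3$ |
|---|---|---|---|
| $(a_2,\ a_1+a_2)$ | $(a_1,\ a_1+3a_2)$ | $(a_2,\ a_1,\ a_2+a_3)$ | $(a_2,\ a_1,\ a_2+2a_3)$ |

So degeneracy occurs only for $2\omega_3$ in $B_3$, which is excluded, and for $2\omega_1$ in $G_2$.

In the latter case $W\lambda$ is a regular hexagon. The segments in $(*)$ with $\beta\in\Phi$ are the six sides of its two inscribed equilateral triangles. They have distinct midpoints and form three disjoint parallel pairs. So the two-equation argument of Lemma 5 shows that $\Phi$ is free. ∎

**It remains to treat weights with all $a_i\in\{0,1\}$.**

## 4. The exceptional groups

**Types $E$ and $F_4$.** The stabilizer of $\lambda$ in $W$ is the Weyl group of the subdiagram $\{i:a_i=0\}$, which gives $|W\lambda|$. In type $E$ we bound $\sigma(\lambda)$ below by the number of positive roots outside that subsystem. In type $F_4$ we use the long roots $\pm\varepsilon_i\pm\varepsilon_j$ and
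$$\omega_1=(1,1,0,0),\quad \omega_2=(2,1,1,0),\quad \omega_3=\tfrac12(3,1,1,1),\quad \omega_4=(1,0,0,0).$$

| Type | $\lambda$ | $\lvert W\lambda\rvert\ge$ | $\sigma(\lambda)\ge$ | $N(\lambda)\ge$ | $\lvert R\rvert$ |
|---|---|---|---|---|---|
| $E_6$ | $\omega_3,\ \omega_4,\ \omega_1+\omega_2$ | 216 | 25 | 75 | 72 |
| $E_6$ | $\omega_1+\omega_6$ | 270 | 24 | 90 | 72 |
| $E_7$ | $\omega_2,\dots,\omega_6,\ \omega_1+\omega_7$ | 576 | 42 | 192 | 126 |
| $E_8$ | $\omega_1,\dots,\omega_7$ | 2160 | 78 | 702 | 240 |
| $F_4$ | $\omega_2$ | 96 | 16 | 64 | 48 |
| $F_4$ | $\omega_1+\omega_3,\ \omega_1+\omega_4,\ \omega_3+\omega_4$ | 144 | 12 | 72 | 48 |

These weights are all large. By monotonicity, the only weight left outside List I is $\omega_3$ in $F_4$.

For that weight, (1) gives $n_1=24$ and $n_2=12$. By Lemma 2 the short root $\omega_3-\theta$ is also a weight of $V$, and it has $n_1=6$. Lemma 3(b) gives
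$$\operatorname{rank}e_\theta\ge 2\cdot12+24+6=54>48.$$

**Type $G_2$.** Only $\lambda=\omega_1+\omega_2$ is left. Let short roots have length $1$. As $\gamma$ runs over the positive roots, $\lambda-\gamma$ has squared lengths $7,7,4,4,3,1$. The last two values occur for the short root $2\alpha_1+\alpha_2$ and the long root $\theta$.

Let $v=\sum_\zeta v_{\zeta\lambda}$, where $\zeta$ runs over the six rotations in $W$. For these two roots $\gamma$, the weight $\zeta(\lambda-\gamma)$ occurs in $\pi(e_\beta v)$ exactly when $\beta=-\zeta\gamma$. The twelve roots $-\zeta\gamma$ make up $R$. So $R$ is free, and $V$ is not exceptional.

This proves the Theorem for the exceptional groups. ∎

## 5. The classical groups

We first find the weights with all $a_i\le1$ that are neither large nor listed. We then dispose of them in §5.3 and §5.4.

### 5.1. Type $A$

Put $n=\ell+1$, so $|R|=n(n-1)$. Exponents denote repeated coordinates.

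*One non-zero $a_i$.* We have $N(\omega_k)=\binom{n-2}{k-1}$, and we may take $k\le n/2$. So $\omega_k$ is large if $k=4$ and $n\ge13$, or if $k\ge5$ and $n\ge11$. The other $\omega_k$ are listed.

*Three or more non-zero $a_i$.* By monotonicity take $\lambda=(3^a,2^b,1^c,0^d)$ with $a,b,c,d\ge1$. Then $|W\lambda|\ge n(n-1)(n-2)$ and
$$\sigma(\lambda)=ab+bc+cd+2(ac+ad+bd)\ge9+4(n-4).$$
So $N(\lambda)\ge(n-2)(4n-7)>n(n-1)$, since $n\ge4$.

*Two non-zero $a_i$.* Here $\lambda=(2^a,1^b,0^c)$ with $a,b,c\ge1$, and
$$|W\lambda|=\frac{n!}{a!\,b!\,c!},\qquad\sigma(\lambda)=(ab+bc+ac)+ac.$$

- If two of $a,b,c$ equal $1$, then $\lambda$ is $\theta$ or $\omega_1+\omega_2$. The only unlisted case is $\omega_1+\omega_2$ with $p=3$ and $n\ge4$.
- If $a,b,c$ are $1,2,n-3$ in some order, with $n\ge5$, then $N(\lambda)=\frac12(n-2)(3n-7+ac)$. So $\lambda$ is large unless $ac=2$ and $n\le7$, or $(n,ac)$ is $(5,4)$ or $(6,3)$. The first case is $\omega_1+\omega_{\ell-1}$, which is listed. The other two are $(2,2,1,0,0)$ and $(2,1,1,0,0,0)$.
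- Otherwise $a,b,c\le n-4$. If $n=6$, then $N(\lambda)=48>30$. If $n\ge7$, both $|W\lambda|$ and $ab+bc+ac$ are smallest for the parts $1,3,n-4$, and $ac\ge3$. Hence $N(\lambda)\ge\frac16(n-2)(n-3)(4n-10)>n(n-1)$.

### 5.2. Types $B$, $C$ and $D$

In $C_2$ the only unlisted case is $\omega_1+\omega_2$ with $p=3$. So let $\ell\ge3$, and note that $|R|\le2\ell^2$. Put
$$\eta_k=\varepsilon_1+\dots+\varepsilon_k,\qquad\xi=\tfrac12\eta_\ell .$$
Up to a diagram automorphism, $\lambda$ has one of two forms.

- *Integral:* a sum of distinct $\eta_k$, with $k<\ell$ in types $B$ and $D$.
- *Half-integral* (types $B$ and $D$): $\xi$ plus a possibly empty sum of distinct $\eta_k$, with $k<\ell$ in type $B$ and $k<\ell-1$ in type $D$.

In $D_4$, triality lets us assume $a_3=a_4$, so that $\lambda$ is integral.

*Integral weights.* Let $f(k)=2^{k-1}\binom{\ell-1}{k-1}$. Since $|W\eta_k|=2^k\binom\ell k$, we get $N(\eta_k)=f(k)$ in type $C$. In types $B$ and $D$ we get
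$$N(\eta_k)=\Bigl(1+\frac{\ell-k}{\ell-1}\Bigr)f(k)\ge\Bigl(1+\frac1k\Bigr)f(k).$$
Adding $\eta_j$ with $j<k$ multiplies the orbit size by $\binom kj\ge k$. In type $C$ it also raises $\sigma$ from $k$ to $j+k$. So in all three types
$$N(\eta_k)\ge f(k),\qquad N(\eta_j+\eta_k)\ge(k+1)f(k).$$

Both lower bounds are log-concave in $k$, so their minima on an interval are attained at its ends. Checking the ends gives
$$f(k)>2\ell^2\quad(\ell\ge6,\ 4\le k\le\ell-1),\qquad (k+1)f(k)>2\ell^2\quad(\ell\ge4,\ 3\le k\le\ell).\tag{2}$$
Also $N(\eta_2+\eta_3)=20>18$ in $C_3$. The unlisted integral weights that remain are:

- $\eta_4$ in $B_5$ and $D_5$;
- $\eta_\ell$ in $C_\ell$ with $\ell\ge6$;
- $\eta_1+\eta_3$ in $C_3$;
- $\eta_1+\eta_2$ in all three types.

*Half-integral weights.* We have $N(\xi)=2^{\ell-2}$ in type $B$ and $N(\xi)=2^{\ell-3}$ in type $D$. So $\xi$ is large whenever it is not listed. Moreover,
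$$|W(\xi+\eta_k)|=\binom\ell k|W\xi|,\qquad\sigma(\xi)=\binom\ell2,\qquad\sigma(\xi+\eta_k)=\binom\ell2+\binom k2+2k(\ell-k).$$
Hence $N(\xi+\eta_k)\ge(\ell+4)N(\xi)$. This exceeds $|R|$ in $B_\ell$ for $\ell\ge5$ and in $D_\ell$ for $\ell\ge6$.

For $k=2,3$, the exact values of $N(\xi+\eta_k)$ are $60,40$ in $B_4$ and $92,100$ in $D_5$. In $B_3$ we have $N(\xi+\eta_1+\eta_2)=40$. All of these exceed $|R|$. The unlisted weights that remain are $\xi+\eta_1$ in $B_4$ and $D_5$, and $\xi+\eta_2$ in $B_3$.

### 5.3. Adding one or two more orbits

We apply Lemma 3(b). Each $\nu$ in the table below equals $\lambda-\gamma$ for a root $\gamma$ with $\langle\lambda,\gamma\rangle>0$. So it is a weight of $V$, by Lemma 2. The numbers come from (1).

| Type | $\lambda$ | $n_1(\lambda)+2n_2(\lambda)$ | further weights $\nu$ | their contribution, at least | $\lvert R\rvert\le$ |
|---|---|---|---|---|---|
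| $A_4$ | $(2,2,1,0,0)$ | 18 | $(2,1,1,1,0)$ | 6 | 20 |
| $A_5$ | $(2,1,1,0,0,0)$ | 28 | $(1,1,1,1,0,0)$ | 4 | 30 |
| $B_5,\ D_5$ | $\eta_4$ | 40 | $\eta_2$ | 12 | 50 |
| $C_\ell$, $\ell\ge6$ | $\eta_\ell$ | $2^{\ell-1}$ | $\eta_{\ell-2}$ | $f(\ell-2)$ | $2\ell^2$ |
| $C_3$ | $\eta_1+\eta_3$ | 16 | $(0,1,1)$ | 4 | 18 |
| $B_4$ | $\xi+\eta_1$ | 32 | $\xi$ | 4 | 32 |
| $B_3$ | $\xi+\eta_2$ | 12 | $\xi+\eta_1,\ \xi$ | $6+2$ | 18 |
| $B_3$ | $\eta_1+\eta_2$ | 14 | $\eta_2,\ \eta_1$ | $4+2$ | 18 |
| $B_\ell,\ D_\ell$, $\ell\ge4$ | $\eta_1+\eta_2$ | $12\ell-22$ | $\eta_3$ | $4(\ell-2)(\ell-3)$ | $2\ell^2$ |
| $C_\ell$, $\ell\ge3$, $p\ne3$ | $\eta_1+\eta_2$ | $6(\ell-1)$ | $\eta_3$ | $2\cdot2(\ell-1)(\ell-2)$ | $2\ell^2$ |
| $D_5$ | $\xi+\eta_1$ | 36 | $\xi-\varepsilon_5$ | $3\cdot4$ | 40 |

The last two rows use $\dim V_\nu\ge2$ and $\dim V_\nu\ge3$ respectively. To see these bounds, take the subgroup $\mathrm{SL}_m$ with simple roots $\alpha_1,\alpha_2$ (so $m=3$) or $\alpha_1,\alpha_2,\alpha_3,\alpha_5$ (so $m=5$). The weight $\lambda$ restricts to its highest root $\gamma$, and $\nu=\lambda-\gamma$. The $\mathrm{SL}_m$-module generated by $v_\lambda$ therefore maps onto $\mathfrak{sl}_m$ modulo its centre. The zero weight space of that quotient has dimension $m-1$ if $p\nmid m$, and $m-2$ otherwise.

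In every row the third and fifth columns add up to more than the sixth; in the fourth row this follows from (2). By Lemma 1, none of these modules is exceptional.

### 5.4. The weight $\omega_1+\omega_2$ for $p=3$

The last cases are $\lambda=\omega_1+\omega_2$ with $p=3$, for $G=\mathrm{SL}_n$ or $\mathrm{Sp}_n$ with $n\ge4$. Let $M$ be the space of cubic forms in $n$ variables, modulo cubes of linear forms.

*For $\mathrm{SL}_n$, we have $M=L(\lambda)$.* The weights of $M$ have multiplicity one and form the orbits of $\lambda$ and $\lambda-(\varepsilon_1-\varepsilon_3)$. By Lemma 2, all of them occur in the composition factor $L(\lambda)$.

*The same holds for $\mathrm{Sp}_n$.* Name the variables $y_{\pm1},\dots,y_{\pm\ell}$. To the highest weight vector $y_1^2y_2$ apply the root vectors
$$y_{-1}\partial_1,\qquad y_{-1}\partial_2\pm y_{-2}\partial_1,\qquad y_3\partial_1\pm y_{-1}\partial_{-3}\quad(\text{the last if }\ell\ge3).$$
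Up to non-zero scalars, the results are $y_{-1}y_1y_2$, $\ y_1^2y_{-1}\pm2y_1y_2y_{-2}$ and $y_1y_2y_3$. Using $W$, we obtain all monomials, so $y_1^2y_2$ generates $M$.

The $\mathrm{SL}_n$-module $M^*$ is the twist of $M$ by a graph automorphism that fixes $\mathrm{Sp}_n$ pointwise. So $M$ is self-dual for $\mathrm{Sp}_n$. Its head is $L(\lambda)$, and hence so is its socle. The socle therefore contains the generator $y_1^2y_2$, and $M=L(\lambda)$.

*A vector with central stabilizer.* Now index the variables by $\mathbb Z/n$, and let $v=\sum_jy_j^2y_{j+1}$. For $x=\sum x_{ij}\,y_i\partial_j\in\mathfrak{gl}_n$ we have
$$xv=\sum_{i,j}x_{ij}\,\bigl(y_iy_{j-1}^2+2y_iy_jy_{j+1}\bigr).$$
Suppose that $xv=0$ in $M$, and compare coefficients in the following order.

1. The monomial $y_iy_{j-1}^2$ gives $x_{ij}=0$ for $i\notin\{j-2,j-1,j\}$. Since $n\ge4$, this includes $i=j+1$.
2. The monomial $y_{j-2}y_{j-1}^2$ then gives $x_{j-2,j}=0$.
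3. The monomial $y_{j-1}y_jy_{j+1}$ then gives $x_{j-1,j}=0$.
4. The monomial $y_j^2y_{j+1}$ gives $2x_{jj}+x_{j+1,j+1}=0$.

Since $p=3$, the matrix $x$ is scalar. So $M$ is exceptional for neither group. This completes the proof of the Theorem. ∎
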